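\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{ytableau}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\PPP}{\mathcal{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{A determinant recursion for characters of partial permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[I,J] \in \CC[\symm_n]$ be the sum of all permutations extending a partial permutation $(I,J)$ of size $k$. Hamaker and Rhoades expressed the irreducible character values $\chi^\lambda([I,J])$ as signed counts of ribbon tilings, and showed that one finite set of tilings serves for all $n \geq 2k$. We give a short proof of their theorem starting from the Frobenius character formula. Its main step, the path Murnaghan--Nakayama rule, comes from expanding a geometric series in one column of a determinant at a time.
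\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Write $\symm_n$ for the group of permutations of $[n] := \{1,\dots,n\}$ and $\chi^\lambda$ for its irreducible character indexed by $\lambda \vdash n$, extended linearly to $\CC[\symm_n]$. Two lists $I = (i_1,\dots,i_k)$ and $J = (j_1,\dots,j_k)$ of elements of $[n]$, neither with a repeated entry, form a {\em partial permutation} $(I,J)$ of {\em size} $k$. Summing the permutations which send each $i_p$ to $j_p$ gives the element
\[
[I,J] := \sum_{w(I) \, = \, J} w \in \CC[\symm_n].
\]
The edges $i_p \to j_p$ split the vertex set $[n]$ into directed paths and cycles, an isolated vertex being a path. The numbers of vertices in the paths form a partition $\mu$, the {\em path type}. Those in the cycles form a partition $\nu$, the {\em cycle type}.

The classical Murnaghan--Nakayama rule evaluates $\chi^\lambda$ on a permutation by building the diagram of $\lambda$ out of ribbons, one for each cycle. Hamaker and Rhoades \cite{HR} found that paths also contribute ribbons. These may be placed in any order of sizes, but they must form a {\em monotonic} tiling: each ribbon begins strictly to the right of where the previous one began. Their main theorem is the following; the remaining notation is explained in Section~\ref{sec:Background}.

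\begin{theorem}[{\cite[Thm.~1.1, Cor.~6.3, Thm.~6.7]{HR}}]
\label{thm:main}
Let $(I,J)$ be a partial permutation of $[n]$ of size $k$, with path type $\mu$ and cycle type $\nu$.
\begin{enumerate}
\item For every $\lambda \vdash n$ we have
\[
\chi^\lambda([I,J]) = m(\mu)! \cdot \sum_{(T,S)} \sign(T) \cdot \sign(S),
\]
where $T$ is a monotonic ribbon tiling with content $\mu$ and $S$ is a ribbon tableau of type $\nu$ which starts at $\shape(T)$ and ends at $\lambda$.
\item Fix $I$ and $J$, and let $n$ range over the integers $n \geq 2k$ with $I \cup J \subseteq [n]$. The sums in {\em (1)} reduce to weighted sums over a finite set of tilings which does not depend on $n$. There are polynomials $c_\lambda$ of degree at most $k - |\lambda|$, indexed by the partitions with $|\lambda| \leq k$, such that
\[
\chi^{\lambda[n]}([I,J]) = (n - \#(I \cup J))! \cdot c_\lambda(n),
\]
and all other irreducible characters vanish on $[I,J]$.
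\end{enumerate}
\end{theorem}

For instance, take $n = 3$, $I = (1)$ and $J = (2)$, so that $\mu = (2,1)$ and $\nu = \varnothing$. With ribbons numbered in the order they are placed, the monotonic tilings are
\[
\ytableausetup{smalltableaux,centertableaux}
\ytableaushort{112} \qquad\qquad \ytableaushort{122} \qquad\qquad \ytableaushort{12,1}
\]
and their signs are $+1$, $+1$, $-1$. Accordingly, $\chi^{(3)}$, $\chi^{(2,1)}$ and $\chi^{(1,1,1)}$ take the values $2$, $-1$ and $0$ on the sum of a transposition and a $3$-cycle.

The difficult part of Theorem~\ref{thm:main} is the {\em path Murnaghan--Nakayama rule}, which gives the Schur expansion of a symmetric function $\vec{p}_\mu$ attached to the paths. The original proof \cite{HRLocal, HR} expands $\vec{p}_\mu$ over word arrays, cancels terms by a sign-reversing involution, and matches the surviving arrays with tilings by an algorithmic bijection. Celano and Rhoades \cite{CR} recently gave a shorter proof of (1). Using a theorem of Doubilet \cite{Doubilet}, they identify $\vec{p}_\mu$ with a multiple of a forgotten symmetric function, so that its Schur coefficients are multiples of inverse Kostka numbers. They then observe that monotonic tilings are transposes of tunnel hook coverings. The tiling formula itself is imported from a theorem of Allen and Mason \cite{AM}, which is related to the inverse Kostka formula of E\u{g}ecio\u{g}lu and Remmel \cite{ER}. The polynomiality in (2) can also be recovered, without tilings, from \cite{HRMoment}.

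The proof given here needs neither the involution and bijection of \cite{HR} nor the theorems quoted in \cite{CR}. Although $\vec{p}_\mu$ is not multiplicative in $\mu$, its generating function is a product $F(x_1) \cdots F(x_N)$, where
\begin{equation}
\label{eq:F}
F(x) := \frac{1}{1 - t_1 x - t_2 x^2 - \cdots} \qquad \text{satisfies} \qquad F(x) = 1 + \sum_{j \, \geq \, 1} t_j x^j F(x).
\end{equation}
Multiplying an alternant by this product puts a factor of $F$ into each of its columns. Apply \eqref{eq:F} to the last column which still carries such a factor, say column $b$. Either the factor disappears and we move on to column $b-1$, or an exponent grows, which adds a ribbon beginning in row $b$. The ribbons therefore begin in weakly higher and higher rows, and this is exactly the monotonic condition.

After fixing notation in {\bf Section~\ref{sec:Background}}, we compute the generating function in {\bf Section~\ref{sec:Atomic}}. {\bf Section~\ref{sec:Path}} carries out the argument just described, and {\bf Section~\ref{sec:Characters}} deduces both parts of Theorem~\ref{thm:main}. {\bf Section~\ref{sec:Conclusion}} contains two remarks. The only results used without proof are the classical formulas \eqref{eq:classical}.

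\section{Background}
\label{sec:Background}

\subsection{Ribbons}
Partitions are padded with zeros when convenient and drawn in English notation, with row $1$ on top. A partition $\mu$ has $\ell(\mu)$ nonzero parts, of which $m_j(\mu)$ equal $j$, and we put $m(\mu)! := \prod_{j \geq 1} m_j(\mu)!$. For $n \geq |\lambda| + \lambda_1$ we put $\lambda[n] := (n - |\lambda|, \lambda_1, \lambda_2, \dots)$.

A {\em ribbon} $\xi = \kappa/\lambda$ is a nonempty skew shape which is connected through edges and has no $2 \times 2$ block. We say that $\xi$ can be {\em added} to $\lambda$ and write $\kappa = \lambda \cup \xi$. Consecutive rows of a ribbon share exactly one column. Hence the ribbons occupying rows $a, \dots, b$ which can be added to $\lambda$ are given by
\begin{equation}
\label{eq:ribbon}
\kappa = (\lambda_1, \dots, \lambda_{a-1}, \ \kappa_a, \ \lambda_a + 1, \dots, \lambda_{b-1} + 1, \ \lambda_{b+1}, \dots), \qquad \lambda_a < \kappa_a \leq \lambda_{a-1},
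\end{equation}
where $\lambda_0 := \infty$. This ribbon has size $|\xi| = \kappa_a - \lambda_b + b - a$ and {\em sign} $\sign(\xi) := (-1)^{b-a}$. Its {\em tail} is the leftmost cell of its bottom row, which lies in row $b$ and column $\lambda_b + 1$.

A {\em ribbon tableau} $T$ {\em starting at} a partition $\rho$ is a sequence $\xi_1, \dots, \xi_r$ of $r \geq 0$ ribbons added to $\rho$ one after another. The partition at which it ends is $\shape(T)$, and $\sign(T)$ is the product of the signs of its ribbons. Its {\em type} is $(|\xi_1|, \dots, |\xi_r|)$, and its {\em content} is the partition obtained by sorting the type.

\begin{defn}
A ribbon tableau is {\em monotonic} if the column indices of the tails of $\xi_1, \dots, \xi_r$ strictly increase. A {\em monotonic ribbon tiling} is a monotonic ribbon tableau starting at $\varnothing$.
\end{defn}

Since the tails determine the order of the ribbons, this agrees with \cite[Def.~5.9]{HR}. The condition can equally be read from the rows.

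\begin{lemma}
\label{lem:rows}
A ribbon tableau is monotonic if and only if the row indices of its tails weakly decrease.
\end{lemma}

\begin{proof}
Consider consecutive ribbons $\kappa/\lambda$ and $\kappa'/\kappa$ with tails in rows $b$ and $b'$. These tails lie in columns $\lambda_b + 1$ and $\kappa_{b'} + 1$. If $b' \leq b$ then $\kappa_{b'} \geq \kappa_b > \lambda_b$, and if $b' > b$ then $\kappa_{b'} = \lambda_{b'} \leq \lambda_b$.
\end{proof}

\subsection{Symmetric functions}
Let $p_\lambda$ and $s_\lambda$ be the power sum and Schur functions. An identity between symmetric functions of degree $n$ may be checked in the variables $x_1, \dots, x_N$ for any $N \geq n$. For $\beta \in \ZZ_{\geq 0}^N$ let $\Delta(\beta) := \det(x_i^{\beta_c})_{1 \leq i,c \leq N}$, and let $\delta := (N-1, \dots, 1, 0)$. If $\ell(\lambda) \leq N$ and $w \in \symm_n$ has cycle type $\cyc(w)$, the bialternant formula and the Frobenius character formula \cite[\S I.3, \S I.7]{Macdonald} state that
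\begin{equation}
\label{eq:classical}
s_\lambda(x_1, \dots, x_N) = \frac{\Delta(\lambda + \delta)}{\Delta(\delta)} \qquad \text{and} \qquad p_{\cyc(w)} = \sum_{\kappa \, \vdash \, n} \chi^\kappa(w) \cdot s_\kappa.
\end{equation}

\section{Path power sums and their generating function}
\label{sec:Atomic}

\subsection{Paths and cycles}
This subsection repeats a short reduction from \cite[\S 4]{HR}. The {\em atomic symmetric function} of $(I,J)$ is
\begin{equation}
\label{eq:atomic}
A_{n,I,J} := \sum_{w(I) \, = \, J} p_{\cyc(w)} = \sum_{\lambda \, \vdash \, n} \chi^\lambda([I,J]) \cdot s_\lambda,
\end{equation}
where the second equality is \eqref{eq:classical}. The {\em path power sum} of a sequence $\alpha = (\alpha_1, \dots, \alpha_r)$ of positive integers is
\[
\vec{p}_\alpha := \sum_{v \, \in \, \symm_r} \ \prod_{C \text{ a cycle of } v} p_{\alpha_C}, \qquad \text{where } \alpha_C := \sum_{c \, \in \, C} \alpha_c.
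\]
It does not depend on the order of the entries of $\alpha$.

\begin{proposition}
\label{prop:factor}
If $(I,J)$ has path type $\mu$ and cycle type $\nu$, then $A_{n,I,J} = \vec{p}_\mu \cdot p_\nu$.
\end{proposition}

\begin{proof}
Number the paths so that their sizes are $\mu_1, \dots, \mu_r$. To extend $(I,J)$ to a permutation $w$ is to choose $v \in \symm_r$ and send the last vertex of path $c$ to the first vertex of path $v(c)$, for each $c$. The cycles of $w$ are those of $(I,J)$, together with one of size $\mu_C$ for each cycle $C$ of $v$.
\end{proof}

\subsection{The generating function}
We work in the ring $\CC[t_1, t_2, \dots][[x_1, \dots, x_N]]$ and abbreviate $t_\alpha := t_{\alpha_1} \cdots t_{\alpha_r}$. Recall the series $F$ from \eqref{eq:F}.

\begin{proposition}
\label{prop:gf}
Summing over all partitions $\mu$, we have
\[
\sum_\mu \frac{t_\mu}{m(\mu)!} \cdot \vec{p}_\mu(x_1, \dots, x_N) = F(x_1) \cdots F(x_N).
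\]
\end{proposition}

\begin{proof}
Put $y_i := \sum_{j \geq 1} t_j x_i^j$, so that $F(x_i) = 1/(1 - y_i)$. For a fixed $v \in \symm_r$, the sum over $\alpha$ factors over the cycles of $v$, giving
\[
\sum_{\alpha \, \in \, \ZZ_{>0}^r} t_\alpha \cdot \vec{p}_\alpha = \sum_{v \, \in \, \symm_r} \ \prod_{C \text{ a cycle of } v} \left( y_1^{\# C} + \cdots + y_N^{\# C} \right) = r! \sum_{d_1 + \cdots + d_N \, = \, r} y_1^{d_1} \cdots y_N^{d_N}.
\]
The second equality is the familiar cycle index identity: there are $r!/\prod_i d_i!$ maps $[r] \to [N]$ with fibers of sizes $d_1, \dots, d_N$, and each is constant on the cycles of exactly $\prod_i d_i!$ permutations $v$. A partition $\mu$ with $r$ parts has $r!/m(\mu)!$ rearrangements $\alpha$, so it remains to divide by $r!$ and sum over $r \geq 0$.
\end{proof}

\section{The path Murnaghan--Nakayama rule}
\label{sec:Path}

\subsection{Adding one ribbon}
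The next lemma is the sorting step in the usual proof of the classical rule; see \cite[\S I.3, Ex.~11]{Macdonald} or \cite[Obs.~5.1]{HR}. What matters for us is that adding a ribbon with tail in row $b$ disturbs only the first $b$ exponents. Let $\mathbf{e}_b$ be the $b$th unit vector of $\ZZ^N$.

\begin{lemma}
\label{lem:sort}
Let $1 \leq b \leq N$, and let $D$ be a function from $\ZZ_{\geq 0}^N$ to a complex vector space which changes sign whenever two of the first $b$ coordinates are exchanged. Let $\ell(\lambda) \leq N$ and $j \geq 1$. At most one ribbon $\xi$ of size $j$ with tail in row $b$ can be added to $\lambda$, and
\[
D(\lambda + \delta + j \mathbf{e}_b) = \begin{cases} \sign(\xi) \cdot D((\lambda \cup \xi) + \delta) & \text{if $\xi$ exists,} \\ 0 & \text{otherwise.} \end{cases}
\]
\end{lemma}

\begin{proof}
Let $\beta := \lambda + \delta$ and $\beta_0 := \infty$. The ribbon \eqref{eq:ribbon} has size $j$ when $\kappa_a + N - a = \beta_b + j$, and the inequalities in \eqref{eq:ribbon} then read $\beta_a < \beta_b + j < \beta_{a-1}$. If $\beta_b + j$ is one of $\beta_1, \dots, \beta_{b-1}$, no $a \leq b$ satisfies them, and $D(\beta + j\mathbf{e}_b) = 0$. Otherwise exactly one $a \leq b$ does, and
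\[
\kappa + \delta = (\beta_1, \dots, \beta_{a-1}, \ \beta_b + j, \ \beta_a, \dots, \beta_{b-1}, \ \beta_{b+1}, \dots, \beta_N)
\]
arises from $\beta + j \mathbf{e}_b$ by $b - a$ exchanges among the first $b$ coordinates.
\end{proof}

\subsection{One column at a time}
We prove the rule for an arbitrary starting shape $\rho$. The case $\rho = \varnothing$ is \cite[Thm.~5.13]{HR}. Since $\vec{p}_{(j)} = p_j$, the case $\mu = (j)$ is the classical Murnaghan--Nakayama rule.

\begin{theorem}
\label{thm:path}
For all partitions $\rho$ and $\mu$ we have
\[
s_\rho \cdot \vec{p}_\mu = m(\mu)! \cdot \sum_T \sign(T) \cdot s_{\shape(T)},
\]
where $T$ runs over the monotonic ribbon tableaux with content $\mu$ which start at $\rho$.
\end{theorem}

\begin{proof}
Fix $N \geq |\rho| + |\mu|$. For $0 \leq b \leq N$ and $\beta \in \ZZ_{\geq 0}^N$, let $D_b(\beta)$ be the $N \times N$ determinant whose $i$th row is
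\[
\left( x_i^{\beta_1} F(x_i), \ \dots, \ x_i^{\beta_b} F(x_i), \ x_i^{\beta_{b+1}}, \ \dots, \ x_i^{\beta_N} \right).
\]
Thus $D_0(\beta) = \Delta(\beta)$ and $D_N(\beta) = \Delta(\beta) \cdot F(x_1) \cdots F(x_N)$. For $b \geq 1$, substituting \eqref{eq:F} into column $b$ gives
\[
D_b(\beta) = D_{b-1}(\beta) + \sum_{j \, \geq \, 1} t_j \cdot D_b(\beta + j \mathbf{e}_b).
\]
Exchanging two of $\beta_1, \dots, \beta_b$ exchanges two columns of $D_b(\beta)$, so Lemma~\ref{lem:sort} applies to $D_b$. For $\ell(\lambda) \leq N$ it yields
\begin{equation}
\label{eq:recursion}
D_b(\lambda + \delta) = D_{b-1}(\lambda + \delta) + \sum_\xi \sign(\xi) \cdot t_{|\xi|} \cdot D_b((\lambda \cup \xi) + \delta),
\end{equation}
summed over the ribbons $\xi$ with tail in row $b$ which can be added to $\lambda$.

We claim that
\begin{equation}
\label{eq:solution}
D_b(\lambda + \delta) = \sum_T \sign(T) \cdot t_{\mathrm{type}(T)} \cdot \Delta(\shape(T) + \delta),
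\end{equation}
summed over the monotonic ribbon tableaux $T$ which start at $\lambda$ and have all their tails in rows $\leq b$. For $b = 0$ only the empty tableau occurs, and both sides are $\Delta(\lambda + \delta)$. For $b \geq 1$, Lemma~\ref{lem:rows} shows that such a tableau either has all its tails in rows $\leq b-1$, or consists of a ribbon $\xi$ with tail in row $b$ followed by an arbitrary such tableau starting at $\lambda \cup \xi$. So the right side of \eqref{eq:solution} also satisfies the recursion \eqref{eq:recursion}. The coefficients of each monomial in the $t_j$ on the two sides now agree for all $\lambda$, by induction on $b$ and on the degree of the monomial.

Take $b = N$ and $\lambda = \rho$ in \eqref{eq:solution}, and compare coefficients of $t_\mu$. By Proposition~\ref{prop:gf}, the left side gives $\Delta(\rho + \delta) \cdot \vec{p}_\mu / m(\mu)!$. The right side gives the sum over tableaux with content $\mu$, for which the bound on the rows is automatic by the choice of $N$. Dividing by $\Delta(\delta)$ finishes the proof.
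\end{proof}

\section{Character values}
\label{sec:Characters}

\subsection{The tiling formula}
Let $(I,J)$ have path type $\mu$ and cycle type $\nu$. In Proposition~\ref{prop:factor}, apply Theorem~\ref{thm:path} first to $\vec{p}_\mu$ and then to each of $p_{\nu_1}, p_{\nu_2}, \dots$ in turn. We obtain the following, which by \eqref{eq:atomic} is Theorem~\ref{thm:main}~(1).

\begin{corollary}
\label{cor:rule}
We have
\[
A_{n,I,J} = m(\mu)! \cdot \sum_{(T,S)} \sign(T) \cdot \sign(S) \cdot s_{\shape(S)},
\]
where $T$ is a monotonic ribbon tiling with content $\mu$ and $S$ is a ribbon tableau of type $\nu$ starting at $\shape(T)$.
\end{corollary}

\subsection{Stability}
Now fix $I$ and $J$ and let $n$ vary. Put $u := \#(I \cup J)$, and let $\pi$ be the partition formed by the parts of $\mu$ larger than $1$. The data $u$, $\pi$, $\nu$ do not depend on $n$, and $\mu = (\pi, 1^{n-u})$. Counting vertices and edges gives
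\begin{equation}
\label{eq:count}
u = |\pi| + |\nu| \qquad \text{and} \qquad k = |\pi| - \ell(\pi) + |\nu|.
\end{equation}

As in \cite[\S 6.2]{HR}, we set aside the ribbons lying in the first row, and call a monotonic ribbon tiling {\em frozen} if it has no tail in that row. Let $m_j(U)$ be the number of ribbons of size $j$ in a tiling $U$. Let $\FFF$ be the set of frozen tilings $U$, including the empty one, with $m_j(U) \leq m_j(\pi)$ for all $j \geq 2$. For $U \in \FFF$, let $\tau(U)$ be $\shape(U)$ with its first row deleted, and let
\[
q(U) := \sum_{j \, \geq \, 2} (m_j(\pi) - m_j(U))
\]
be the number of parts of $\pi$ which $U$ leaves unused. The two bounds we need both come from counting tails.

\begin{lemma}
\label{lem:bounds}
Every $U \in \FFF$ satisfies $m_1(U) \leq 2k - u$ and $|\tau(U)| + |\nu| \leq k - q(U)$. In particular, $\FFF$ is finite.
\end{lemma}

\begin{proof}
Suppose $U$ has $r$ ribbons and shape $\sigma$. Its tails lie below the first row and in $r$ different columns, so $\sigma_1 \geq \sigma_2 \geq r$. All parts of $\pi$ are at least $2$, so
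\begin{align*}
0 \leq |\sigma| - 2r &= \sum_{\xi \, \in \, U} (|\xi| - 2) \leq |\pi| - 2\ell(\pi) - m_1(U), \\
|\tau(U)| \leq |\sigma| - r &= \sum_{\xi \, \in \, U} (|\xi| - 1) \leq |\pi| - \ell(\pi) - q(U).
\end{align*}
By \eqref{eq:count} we have $|\pi| - 2\ell(\pi) \leq 2k - u$ and $|\pi| - \ell(\pi) = k - |\nu|$.
\end{proof}

Give $U \in \FFF$ the weight
\[
W_U(n) := \frac{\prod_{i=1}^{q(U)} (n - u - m_1(U) + i)}{\prod_{j \geq 2} (m_j(\pi) - m_j(U))!},
\]
a polynomial in $n$ of degree $q(U)$. A {\em lazy tableau} $L$ starting at $\tau$ is a sequence of partitions $\tau = \tau^{(0)}, \dots, \tau^{(\ell(\nu))} =: \shape(L)$ whose $i$th step either changes nothing or adds a ribbon of size $\nu_i$. Its sign is the product of the signs of the ribbons added. Let $\PPP$ be the set of pairs $(U,L)$ with $U \in \FFF$ and $L$ a lazy tableau starting at $\tau(U)$. This set is finite and is defined without reference to $n$. By Lemma~\ref{lem:bounds},
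\begin{equation}
\label{eq:degree}
\deg W_U + |\shape(L)| \leq k \qquad \text{for all } (U,L) \in \PPP.
\end{equation}

\begin{theorem}
\label{thm:stable}
If $n \geq 2k$ and $I \cup J \subseteq [n]$, then
\[
A_{n,I,J} = (n-u)! \cdot m(\pi)! \cdot \sum_{(U,L) \, \in \, \PPP} \sign(U) \cdot \sign(L) \cdot W_U(n) \cdot s_{\shape(L)[n]}.
\]
\end{theorem}

\begin{proof}
We have $m(\mu)! = (n-u)! \cdot m(\pi)!$, and we group the pairs $(T,S)$ of Corollary~\ref{cor:rule}. By Lemma~\ref{lem:rows}, a tiling $T$ consists of some $U \in \FFF$ followed by ribbons of sign $+1$ which lengthen the first row. Conversely, given $U \in \FFF$, the unused parts of $\mu$ are $q(U)$ parts of $\pi$ and $n - u - m_1(U)$ ones, the latter number being nonnegative by Lemma~\ref{lem:bounds}. They may be appended to the first row in any order, and there are $W_U(n)$ distinct orders. Each gives a monotonic tiling of sign $\sign(U)$ and shape $\tau(U)[n - |\nu|]$.

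By Lemma~\ref{lem:bounds}, the first row of this shape has length at least $n - k \geq k$, while at most $|\tau(U)| + |\nu| \leq k$ cells lie below the first row at any stage of $S$. By \eqref{eq:ribbon}, a ribbon meeting rows $1$ and $2$ would make row $2$ longer than row $1$ was before, so $S$ has no such ribbon. Deleting the first row throughout therefore turns $S$ into a lazy tableau $L$ starting at $\tau(U)$, with $\sign(L) = \sign(S)$ and $\shape(S) = \shape(L)[n]$. Every such $L$ comes from exactly one $S$: its partitions have at most $k$ cells, so they fit under the first row, and $S$ must lengthen the first row at the steps where $L$ stands still.
\end{proof}

Theorem~\ref{thm:main}~(2) follows from Theorem~\ref{thm:stable} and \eqref{eq:degree}. The finite set is $\PPP$, and
\[
c_\lambda(n) = m(\pi)! \cdot \sum_{\substack{(U,L) \, \in \, \PPP \\ \shape(L) \, = \, \lambda}} \sign(U) \cdot \sign(L) \cdot W_U(n).
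\]

\begin{example}
Let $I = (1,2)$ and $J = (3,2)$, so that $k = 2$, $u = 3$, $\pi = (2)$ and $\nu = (1)$. The set $\FFF$ has two elements. The empty tiling has sign $+1$ and weight $n-2$, and its lazy tableaux end at $\varnothing$ and $(1)$. The vertical domino has sign $-1$ and weight $1$, and its lazy tableaux end at $(1)$, $(2)$ and $(1,1)$. Hence for $n \geq 4$,
\[
A_{n,I,J} = (n-3)! \cdot \left( (n-2) s_{(n)} + (n-3) s_{(n-1,1)} - s_{(n-2,2)} - s_{(n-2,1,1)} \right).
\]
\end{example}

\section{Concluding remarks}
\label{sec:Conclusion}

\subsection{Forgotten symmetric functions}
Proposition~\ref{prop:gf} is the Cauchy identity in different coordinates. If $t_j = (-1)^{j-1} e_j(z_1, z_2, \dots)$, where $e_j$ is the elementary symmetric function, its right side becomes $\prod_{i,l} (1 - x_i z_l)^{-1} = \sum_\mu f_\mu(x) e_\mu(z)$. Here $f_\mu$ is the forgotten function, the image of the monomial symmetric function under the involution $\omega$. Comparing coefficients recovers the identity
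\[
\vec{p}_\mu = (-1)^{|\mu| - \ell(\mu)} \, m(\mu)! \cdot f_\mu
\]
of Celano and Rhoades \cite{CR}. Their argument can then be run backwards, so that the inverse Kostka formula they quote from \cite{AM} becomes a consequence of Theorem~\ref{thm:path}.

\subsection{Cycles before paths}
Because Theorem~\ref{thm:path} allows any starting shape, the factors of $\vec{p}_\mu \cdot p_\nu$ may be applied in any order. In particular, Theorem~\ref{thm:main}~(1) stays true if one first builds a ribbon tableau of type $\nu$ from $\varnothing$ and then completes it to $\lambda$ by a monotonic ribbon tableau with content $\mu$. Skew shapes also appear, on the inverse Kostka side, in \cite{AM}.

\begin{thebibliography}{9}

\bibitem{AM} E. E. Allen and S. K. Mason, A combinatorial interpretation of the noncommutative inverse Kostka matrix, arXiv:2207.05903.

\bibitem{CR} K. Celano and B. Rhoades, Forgotten characters, arXiv:2608.20002 (2026).

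\bibitem{Doubilet} P. Doubilet, On the foundations of combinatorial theory. VII: Symmetric functions through the theory of distribution and occupancy, {\em Studies in Appl. Math.} {\bf 51} (1972), 377--396.

\bibitem{ER} \"O. E\u{g}ecio\u{g}lu and J. B. Remmel, A combinatorial interpretation of the inverse Kostka matrix, {\em Linear and Multilinear Algebra} {\bf 26} (1990), 59--84.

\bibitem{HRLocal} Z. Hamaker and B. Rhoades, Characters of local and regular permutation statistics, arXiv:2206.06567 (2022).

\bibitem{HR} Z. Hamaker and B. Rhoades, Partial permutations and character evaluations, arXiv:2503.17552 (2025).

\bibitem{HRMoment} Z. Hamaker and B. Rhoades, Moments of permutation statistics by cycle type, arXiv:2503.17556 (2025).

\bibitem{Macdonald} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\end{thebibliography}

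\end{document}
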